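\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\diag}{\mathrm{diag}}

\title{Branched minimal surfaces in a flat 3-torus need not be isolated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A closed minimal surface in a flat $3$-torus is given by a null triple of holomorphic $1$-forms whose real periods lie in the lattice. There are as many period conditions as parameters, so one expects such surfaces to be isolated up to translation. We prove that this fails when branch points are allowed. The cubic torus contains a continuous family of pairwise non-congruent branched minimal surfaces of genus $46$, none of them a multiple cover. It follows that every torus in a dense set of flat $3$-tori contains such families of arbitrarily large dimension.
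\end{abstract}
\maketitle

\section{Introduction}

The Weierstrass representation turns the theory of minimal surfaces in flat tori into a problem about periods of abelian differentials. A \emph{closed branched minimal surface} in $\RR^3/\Lambda$ is a nonconstant weakly conformal harmonic map $F\colon X\to\RR^3/\Lambda$ from a compact connected Riemann surface. Its differential $\omega=\partial F$ is a nonzero triple of holomorphic $1$-forms with
\begin{equation}\label{E1}
\omega_1^2+\omega_2^2+\omega_3^2=0,\qquad 2\,\mathrm{Re}\int_\gamma\omega\in\Lambda\quad\text{for all }\gamma\in H_1(X,\ZZ).
\end{equation}
Conversely, every such triple comes from a minimal surface. The zeros of $\omega$ are the branch points.

In genus $g$, the first condition in \eqref{E1} leaves an expected $3g$ complex parameters, and the second imposes $6g$ real equations. The classical examples move in families \cite{Me}, but their lattices move with them. This raises the \emph{isolation problem}: can a closed minimal surface be deformed through non-congruent minimal surfaces while the flat $3$-torus is held fixed? It is the flat counterpart of Yau's question about continuous families of minimal hypersurfaces in spheres \cite{Ya}, and the count suggests that the answer is no.\footnote{To our recollection, a negative answer for unbranched surfaces was conjectured by Meeks. We have not been able to confirm a reference.} In flat $4$-tori, holomorphic curves provide families, but there is no such source in dimension $3$.

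In this article we show that for branched surfaces the answer is yes. In our families even the \emph{complex} periods stay constant, although this amounts to $6g$ complex equations.

\subsection{Statement of results}

Two minimal surfaces in $\RR^3/\Lambda$ are \emph{congruent} if their images differ by an isometry of the torus. Thus sliding the branch points of a multiple cover does not count as a deformation. We call $F$ \emph{simple} if no two disjoint nonempty open subsets of $X$ have the same image, which rules out multiple covers altogether. A \emph{family} over a polydisc $\Delta$ consists of a proper holomorphic submersion $\cX\to\Delta$ and a real analytic map $\cX\to\RR^3/\Lambda$ which restricts to a closed branched minimal surface $F_t$ on each fiber $X_t$.

\begin{thm}\label{T1}
The cubic torus $\RR^3/\ZZ^3$ contains a family, over a disc in $\CC$, of pairwise non-congruent simple closed branched minimal surfaces of genus $46$. They all have the same area, and each has $36$ branch points counted with multiplicity.
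\end{thm}

The next result applies to a dense set of tori, since $\mathrm{GL}_3(\QQ)$ is dense in $\mathrm{GL}_3(\RR)$.

\begin{thm}\label{T2}
Let $\Lambda\subset\QQ^3$ be a lattice of rank $3$, and let $n\geq1$. Then $\RR^3/\Lambda$ contains a family, over a polydisc in $\CC^n$, of pairwise non-congruent simple closed branched minimal surfaces of genus $1+9(8n-3)27^{n-1}$.
\end{thm}

\begin{rem}
The branch points are forced in this construction. An unbranched surface of genus $46$ has a Gauss map of degree $45$, whereas ours have degree $27$. We do not decide the isolation problem for immersed or embedded surfaces.
\end{rem}

Both theorems rest on a statement about algebraic curves. Put $\zeta=e^{2\pi i/3}$ and $W=\CC^3$. Let $Q\subset\PP(W)$ be the conic $z_1^2+z_2^2+z_3^2=0$, and let $L\subset W\otimes\mathcal O_Q$ be the tautological line bundle, which has degree $-2$.

A \emph{null form} on $X$ is a nonzero holomorphic $W$-valued $1$-form $\omega$ satisfying the first equation in \eqref{E1}. It has a Gauss map $\lambda=[\omega]\colon X\to Q$, whose set of critical values we denote by $\Br(\omega)$. Fix a nonzero meromorphic section $\varepsilon$ of $K_Q\otimes L$. If $\lambda$ is nonconstant, then $\omega=h\,\lambda^*\varepsilon$ for a meromorphic function $h$. We call $\omega$ \emph{primitive} if in addition $\CC(X)=\CC(Q)(h)$. This does not depend on the choice of $\varepsilon$.

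Let $T\subset\mathrm{SO}_3(\ZZ)$ be the tetrahedral group. It has order $12$ and is generated by the cyclic permutations and even sign changes of the coordinates.

\begin{prop}\label{P}
Let $\Delta\subset Q$ be a sufficiently small disc about a point with trivial stabilizer in $T$. There is a holomorphic family of curves $X_t$ of genus $46$ over $\Delta$, with null forms $\omega_t$ depending holomorphically on $t$, such that:
\begin{enumerate}
\item[(i)] the periods of $\omega_t$ are independent of $t$ and lie in $\ZZ[\zeta]^3$;
\item[(ii)] the Gauss map has degree $27$, the set $\Br(\omega_t)$ is the orbit $Tt$, and the total ramification over each point of $Tt$ is $12$;
\item[(iii)] $\omega_t$ is primitive.
\end{enumerate}
\end{prop}

In other words, the abelian threefold $(\CC/\ZZ[\zeta])^3$ contains a family of null curves which are not translates of one another. There is also a variational consequence.

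\begin{cor}\label{C}
For a suitable homotopy class of maps from a closed surface of genus $46$ to $\RR^3/\ZZ^3$, the critical set of the energy function on Teichm\"uller space contains a nonconstant holomorphic disc.
\end{cor}

\subsection{Outline of the paper}

In \S\ref{S2} we write down four unitary matrices which generate a finite group $H$, acting on a three-dimensional space $E$. They define Galois covers $C_t\to\PP^1$ with group $T\times H$ and four branch points, one of which moves.

In \S\ref{S3} we make two dimension counts on $C_t$. Riemann--Roch shows that there is always an invariant holomorphic form with values in $L\otimes E$. An Euler characteristic shows that the invariant part of $H^1(C_t,W\otimes E)$ is a line. After scaling, the periods of the form therefore cannot move. Taking one $E$-component of the form gives Proposition \ref{P}.

In \S\ref{S4} we show that the image of a minimal surface with primitive null form determines the critical values of its Gauss map. This yields Theorem \ref{T1} and Corollary \ref{C}. Theorem \ref{T2} is proved in \S\ref{S5} by adding several of these surfaces together. The matrix computations are collected in Appendix \ref{AA}.

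\subsection{Relation to other works}

Every flat $3$-torus contains infinitely many closed minimal surfaces of each genus at least $3$. See Pirola \cite{Pi2} and Bastianelli--Pirola \cite{BP} for immersed surfaces, and Meeks \cite{Me} and Traizet \cite{Tr} for embedded ones. These results produce countably many surfaces in a given torus. Koiso, Piccione and Shoda \cite{KPS} prove that an embedded surface is isolated if its only Jacobi fields come from translations. At certain surfaces with more Jacobi fields they find bifurcations, along which the lattice is allowed to vary. We know of no earlier continuous family of non-congruent closed minimal surfaces, branched or not, in a single flat $3$-torus.

Several ingredients are borrowed. Using symmetry to shrink a period problem goes back to Schwarz, and Nagano and Smyth \cite{NS} did this systematically with Weyl groups. Our two counts are instances of the Chevalley--Weil method \cite{CW}. That a small eigenspace can force part of a varying Jacobian to be constant is familiar from de Jong--Noot \cite{dJN} and Pirola \cite{Pi1}. The new point is an example in which the constant periods belong to a \emph{null} form whose Gauss map has moving critical values. The addition of minimal surfaces in \S\ref{S5} is that of Rosenberg and Toubiana \cite{RT}.

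The group $H$ is the Hessian reflection group, number $25$ in \cite{ST}, and the $27$ vectors used below are the vertices of the Hessian polyhedron \cite{Co}. Up to scalars, our four matrices have the local monodromy of the Pochhammer integral with exponents $(\frac16,\frac16,\frac16,\frac16,\frac13)$, one of the finite cases in \cite{CoW}. The curves $X_t$ have the same degree and genus as Kanev's $W(E_6)$-covers, studied in \cite{ADFIO}. The proofs use none of these identifications.

\section{The monodromy data}\label{S2}

The group $T$ acts faithfully on $Q\cong\PP^1$. The quotient map
\[
q\colon Q\to D:=Q/T\cong\PP^1
\]
is branched over three points $p_1,p_2,p_3$, with indices $2,3,3$. An element of $T$ has eigenvalues $(1,-1,-1)$ on $W$ if its order is $2$, and $(1,\zeta,\zeta^2)$ if its order is $3$.

Let $E=\CC^3$, with the Hermitian form $\langle x,y\rangle=\sum x_k\bar y_k$. The \emph{triflection with root} $u\neq0$ is the unitary map which multiplies $u$ by $\zeta$ and fixes $u^\perp$. Let $R_2,R_3,R_4$ be the triflections with roots $(1,1,1)$, $(\zeta^2,1,1)$, $(0,0,1)$. Set
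\[
M_1=-\begin{pmatrix}1&0&0\\0&0&\zeta^2\\0&\zeta&0\end{pmatrix},\qquad
M_2=\zeta^2R_2,\qquad M_3=\zeta^2R_3,\qquad M_4=R_4 .
\]
These unitary matrices have entries in $\QQ(\zeta)$. Their eigenvalues are
\begin{equation}\label{Eeig}
M_1:\ (1,-1,-1),\qquad M_2,M_3:\ (1,\zeta^2,\zeta^2),\qquad M_4:\ (1,1,\zeta).
\end{equation}
Let $H$ be the group they generate. Let $\Omega\subset E$ be the set of $27$ vectors obtained from $(0,\alpha,-\beta)$, with $\alpha^3=\beta^3=1$, by permuting the coordinates cyclically. The following is checked in Appendix \ref{AA}.

\begin{lem}\label{LH}
\textup{(a)} $M_1M_2M_3M_4=1$.

\textup{(b)} $H$ is generated by the conjugates of $M_4$.

\textup{(c)} $H$ is finite, acts irreducibly on $E$, and permutes $\Omega$ transitively.

\textup{(d)} $M_4$ acts on $\Omega$ with nine fixed points and six $3$-cycles.
\end{lem}

We use the Riemann existence theorem in its usual form. Choose standard loops around four points $p_1,\dots,p_4\in D$, with product $1$. Let $g_1,\dots,g_4$ be generators of a finite group $G$, with product $1$ and orders $n_1,\dots,n_4$. These data define a connected $G$-cover $\pi\colon C\to D$. The element $g_j$ generates the stabilizer of a point $x_j$ over $p_j$, and it acts on the tangent line there by $e^{2\pi i/n_j}$.

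Take $p_4=q(t_0)$, where $t_0$ is the center of $\Delta$. The cover $q$ itself corresponds to a tuple $(B_1,B_2,B_3,B_4)$ in $T$, whose entries have orders $2,3,3,1$. Put
\[
g_j=(B_j,M_j)\in T\times H .
\]
These elements have product $1$, and their orders are $(n_1,\dots,n_4)=(2,3,3,3)$.

\begin{lem}\label{LG}
The $g_j$ generate $G:=T\times H$.
\end{lem}
\begin{proof}
The subgroup they generate maps onto both factors and contains $g_4=(1,M_4)$. Hence it contains $(1,M)$ for every conjugate $M$ of $M_4$ in $H$. By Lemma \ref{LH}(b) it contains $1\times H$, so it is all of $G$.
\end{proof}

Now let $p_4=q(t)$ move, with $t\in\Delta$. The four points give disjoint sections of $D\times\Delta\to\Delta$. Their complement is a fiber bundle over a disc, so it has the same fundamental group as a fiber. Completing the associated cover, we obtain a smooth holomorphic family of $G$-covers $C_t\to D$ with monodromy $(g_1,\dots,g_4)$.

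The quotient $C_t/H$ is the $T$-cover $Q$. We thus have a $G$-equivariant map
\[
\lambda\colon C_t\to Q ,
\]
which is Galois with group $H$. Over $p_1,p_2,p_3$ the covers $C_t\to D$ and $Q\to D$ have the same ramification indices, so $\lambda$ is unramified there. Hence $\lambda$ is branched exactly over $Tt$, with local monodromy conjugate to $M_4$.

\section{Null forms with constant periods}\label{S3}

In this section we prove Proposition \ref{P}.

\subsection{Preliminaries}

Let $\pi\colon C\to D$ be a $G$-cover with monodromy $(g_1,\dots,g_4)$ as above.

\begin{lem}\label{LRR}
Let $\cV$ be a $G$-equivariant vector bundle of rank $r$ on $C$. Write the eigenvalues of $g_j$ on the fiber $\cV_{x_j}$ as $e^{2\pi ia_{jk}}$, with $0\leq a_{jk}<1$ and $1\le k\le r$. Then
\[
\dim H^0(C,\cV)^G\ \geq\ r+\frac{\deg\cV}{|G|}-\sum_{j,k}a_{jk}.
\]
\end{lem}
\begin{proof}
The sheaf $\mathcal U=(\pi_*\cV)^G$ is a vector bundle of rank $r$ on $D$, and $H^0(D,\mathcal U)=H^0(C,\cV)^G$. Near $x_j$, choose a coordinate $z$ and a frame $s_1,\dots,s_r$ such that
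\[
z(g_jx)=e^{2\pi i/n_j}z(x),\qquad g_j\cdot s_k(x)=e^{2\pi ia_{jk}}s_k(g_jx).
\]
The invariant sections are freely generated over $\CC\{z^{n_j}\}$ by the $z^{n_ja_{jk}}s_k$. So the cokernel of $\pi^*\mathcal U\to\cV$ has length $n_j\sum_ka_{jk}$ at each of the $|G|/n_j$ points over $p_j$, and it vanishes elsewhere. Therefore $\deg\mathcal U=\deg\cV/|G|-\sum a_{jk}$. Now apply Riemann--Roch on $D\cong\PP^1$.
\end{proof}

\begin{lem}\label{LE}
Let $V$ be a complex representation of $G$ with $V^G=0$. Then
\[
\dim\bigl(H^1(C,\CC)\otimes V\bigr)^G=2\dim V-\sum_{j=1}^4\dim V^{g_j}.
\]
\end{lem}
\begin{proof}
Decompose $D$ into two quadrilaterals with vertices $p_1,\dots,p_4$, and lift the decomposition to $C$. The spaces of invariant $V$-valued cochains in degrees $0,1,2$ have dimensions $\sum_j\dim V^{g_j}$, $4\dim V$ and $2\dim V$. They compute $(H^*(C,\CC)\otimes V)^G$, which equals $V^G=0$ in degrees $0$ and $2$. Taking Euler characteristics gives the formula.
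\end{proof}

\subsection{The two counts}

Let $G=T\times H$ act on $W$ through $T$ and on $E$ through $H$. Consider the equivariant subbundle
\[
\cV_t:=K_{C_t}\otimes\lambda^*L\otimes E\ \subset\ K_{C_t}\otimes W\otimes E .
\]
Its invariant sections are the holomorphic forms $\eta$ with values in $\lambda^*L\otimes E$ such that $g^*\eta=g\cdot\eta$ for all $g\in G$.

\begin{lem}\label{L1}
For every $t\in\Delta$, we have $H^0(C_t,\cV_t)^G\neq0$.
\end{lem}
\begin{proof}
By Riemann--Hurwitz, $\deg K_{C_t}/|G|=-2+\frac12+3\cdot\frac23=\frac12$. Since $\lambda$ has degree $|G|/12$, we have $\deg\lambda^*L/|G|=-\frac16$. Hence
\[
\deg\cV_t/|G|=3\left(\tfrac12-\tfrac16\right)=1 .
\]

The element $g_j$ acts on the fiber of $K_{C_t}$ at $x_j$ by $e^{-2\pi i/n_j}$. Next we find its action on $L_y$, where $y=\lambda(x_j)$. For $j=4$ this action is trivial, because $B_4=1$.

Let $j\leq3$, and suppose $B_j$ acts on $L_y$ by $\mu$. Being orthogonal, it acts on $W/L_y^\perp$ by $\mu^{-1}$. Having determinant $1$, it acts trivially on $L_y^\perp/L_y$. It therefore acts by $\mu^{-1}$ on the tangent line to $Q$ at $y$, which is $\mathrm{Hom}(L_y,L_y^\perp/L_y)$. Since $\lambda$ is unramified at $x_j$, we get $\mu=e^{-2\pi i/n_j}$.

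Combining this with \eqref{Eeig} gives the following eigenvalues of $g_j$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
j&K_{C_t}\otimes\lambda^*L&E&\cV_t&\sum_ka_{jk}\\ \hline
1&1&1,-1,-1&1,-1,-1&1\\
2&\zeta&1,\zeta^2,\zeta^2&\zeta,1,1&1/3\\
3&\zeta&1,\zeta^2,\zeta^2&\zeta,1,1&1/3\\
4&\zeta^2&1,1,\zeta&\zeta^2,\zeta^2,1&4/3
\end{array}
\]
The last column sums to $3$. Lemma \ref{LRR} now gives $\dim H^0(C_t,\cV_t)^G\geq3+1-3=1$.
\end{proof}

\begin{lem}\label{L2}
The space $\bigl(H^1(C_t,\CC)\otimes W\otimes E\bigr)^G$ has dimension $1$.
\end{lem}
\begin{proof}
Put $V=W\otimes E$. Then $V^G=0$, because $E^H=0$. Both $B_1$ and $M_1$ have eigenvalues $(1,-1,-1)$, so $\dim V^{g_1}=1+4=5$. For $j=2,3$, each cube root of unity occurs exactly once as an eigenvalue of $B_j$, so $\dim V^{g_j}=3$. Finally, $\dim V^{g_4}=3\cdot2=6$. By Lemma \ref{LE}, the dimension is $18-(5+3+3+6)=1$.
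\end{proof}

Since $\Delta$ is a disc, the groups $H^1(C_t,\ZZ)$ are canonically identified with one another, compatibly with the action of $G$. The representation $W\otimes E$ is defined over $\QQ(\zeta)$. Hence the line in Lemma \ref{L2} is spanned by a class $c$, independent of $t$, whose periods have all nine coordinates in $\ZZ[\zeta]$.

A holomorphic form is determined by its cohomology class, so $H^0(C_t,\cV_t)^G$ injects into $\CC c$. By Lemma \ref{L1} this injection is onto. For each $t$ there is thus a unique form
\begin{equation}\label{Eeta}
\eta_t\in H^0(C_t,\cV_t)^G\qquad\text{with}\qquad[\eta_t]=c .
\end{equation}
The class $c$ is a flat section of the cohomology bundle, and it lies in the holomorphic subbundle with fibers $H^0(K_{C_t})\otimes W\otimes E$. It is therefore a holomorphic section of that subbundle, which means that $\eta_t$ depends holomorphically on $t$.

\subsection{Descent to genus $46$}\label{S3.3}

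For $v\in E$, let $\eta_t^v$ be the $W$-valued form obtained from $\eta_t$ by applying $\langle\,\cdot\,,v\rangle$ to the factor $E$. It takes values in $\lambda^*L$. As $H$ is unitary,
\begin{equation}\label{Eequi}
k^*\eta_t^v=\eta_t^{k^{-1}v}\qquad(k\in H).
\end{equation}
The kernel of the conjugate-linear map $v\mapsto\eta_t^v$ is thus an $H$-invariant subspace, and it is proper because $\eta_t\ne0$. By irreducibility,
\begin{equation}\label{Einj}
\eta_t^v=0\iff v=0 .
\end{equation}

Fix $v_0\in\Omega$, with stabilizer $H_0\subset H$, and put $X_t=C_t/H_0$. The form $|H_0|\,\eta_t^{v_0}$ is $H_0$-invariant, so it descends to a holomorphic form $\omega_t$ on $X_t$. This is a null form, and its Gauss map is the map $X_t\to Q$ induced by $\lambda$.

\begin{proof}[Proof of Proposition \ref{P}]
The period of $\omega_t$ along a cycle $\gamma$ equals the period of $\eta_t^{v_0}$ along the full preimage of $\gamma$ in $C_t$. The coordinates of $v_0$ lie in $\ZZ[\zeta]$, so (i) follows from \eqref{Eeta}.

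The sheets of $X_t\to Q$ correspond to $H/H_0\cong\Omega$. The local monodromy at each point of $Tt$ consists of six $3$-cycles, by Lemma \ref{LH}(d). This proves (ii). Riemann--Hurwitz gives
\[
2g(X_t)-2=-2\cdot27+12\cdot12=90,
\]
so the genus is $46$.

Finally, write $\omega_t=h\,\lambda^*\varepsilon$ and regard $h$ as a function on $C_t$. By \eqref{Eequi} and \eqref{Einj}, its stabilizer in $H$ is exactly $H_0$. Galois theory gives $\CC(Q)(h)=\CC(C_t)^{H_0}=\CC(X_t)$, which is (iii).
\end{proof}

\section{One-parameter families}\label{S4}

In this section we prove Theorem \ref{T1} and Corollary \ref{C}. The two lemmas below will be used again in \S\ref{S5}.

Let $\iota\colon Q\to Q$ be complex conjugation. Suppose $\omega$ is a primitive null form on $X$, with Gauss map $\lambda$. For $P\in\mathrm O_3(\RR)$, the form $P\omega$ is primitive, with Gauss map $P\lambda$. The form $\bar\omega$ on the conjugate surface $\bar X$ is also primitive, with Gauss map $\iota\lambda$.

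\begin{lem}\label{Lcong}
Let $F\colon X\to\RR^3/\Lambda$ and $F'\colon X'\to\RR^3/\Lambda$ be closed branched minimal surfaces with primitive null forms $\omega$ and $\omega'$.

\textup{(a)} If $F(X)=\varphi(F'(X'))$ for an isometry $\varphi$ with linear part $P$, then $\Br(\omega)$ equals $P\,\Br(\omega')$ or $P\iota\,\Br(\omega')$.

\textup{(b)} If $\Br(\omega)\neq\iota\,\Br(\omega)$, then $F$ is simple.
\end{lem}
\begin{proof}
Suppose first that $F(U)\subset F'(U')$ for nonempty open sets $U\subset X$ and $U'\subset X'$. Shrink $U$ so that $F$ embeds it. Apart from finitely many branch points, $U'$ is a countable union of compact discs, each contained in an open subset of $U'$ which $F'$ embeds. By Baire's theorem we may shrink $U$ to a disc whose image lies in the image of one of these open subsets. Then $F=F'\sigma$ on $U$, for a smooth embedding $\sigma\colon U\to U'$. Both $F$ and $F'$ are conformal, so $\sigma$ is holomorphic or antiholomorphic.

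Assume that $\sigma$ is holomorphic. Then $\omega=\sigma^*\omega'$, so $\lambda=\lambda'\sigma$ and $h=h'\sigma$ on $U$. Restriction and $\sigma^*$ embed $\CC(X)$ and $\CC(X')$ in the field of meromorphic functions on $U$. By primitivity, both have image $\CC(Q)(h)$. Hence $\sigma$ extends to an isomorphism $X\to X'$ with $\lambda=\lambda'\sigma$ and $h=h'\sigma$. In particular, $\Br(\omega)=\Br(\omega')$. If $\sigma$ is antiholomorphic, the same argument applied to $(\bar X',\bar\omega')$ gives $\Br(\omega)=\iota\,\Br(\omega')$.

Part (a) follows by applying this to $F$ and $\varphi F'$. For (b), suppose $F(U)=F(U')$ with $U\cap U'=\emptyset$, and take $F'=F$. The hypothesis excludes the antiholomorphic case. So $\sigma$ extends to an automorphism of $X$ fixing $\lambda$ and $h$, which must be the identity. This contradicts $\sigma(U)\subset U'$.
\end{proof}

Given $\Lambda$, let $\Gamma$ be the finite set of maps $P$ and $P\iota$ of $Q$, where $P$ runs over the linear parts of the isometries of $\RR^3/\Lambda$. For $t=(t_1,\dots,t_n)\in Q^n$, put $S_t=Tt_1\cup\dots\cup Tt_n$.

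\begin{lem}\label{Ldisc}
There are arbitrarily small discs $\Delta_1,\dots,\Delta_n\subset Q$ with the following properties. The $12n$ discs $\tau\Delta_j$, for $\tau\in T$, are pairwise disjoint. If $t,t'\in\prod_j\Delta_j$ and $\gamma\in\Gamma$ satisfy $\gamma S_{t'}=S_t$, then $\gamma\in T$ and $t=t'$.
\end{lem}
\begin{proof}
There are finitely many maps $\tau^{-1}\gamma$ with $\tau\in T$ and $\gamma\in\Gamma$. Each is either the identity or has a nowhere dense fixed set. So for general centers and small radii, $\gamma\Delta_i$ meets $\tau\Delta_j$ only when $i=j$ and $\gamma=\tau$. Taking $\gamma=1$ gives the disjointness. If $\gamma S_{t'}=S_t$, then $\gamma t'_1$ lies in some $\tau\Delta_j$, so $\gamma\in T$. Then $S_{t'}=S_t$, and disjointness gives $t=t'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\Lambda=\ZZ^3$ and $n=1$ in Lemma \ref{Ldisc}, and apply Proposition \ref{P} to $\Delta=\Delta_1$. After shrinking $\Delta$, choose base points $o_t\in X_t$ depending holomorphically on $t$. Since $2\,\mathrm{Re}\,\ZZ[\zeta]=\ZZ$, the formula
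\begin{equation}\label{EF}
F_t(x)=2\,\mathrm{Re}\int_{o_t}^x\omega_t
\end{equation}
defines a family of closed branched minimal surfaces in $\RR^3/\ZZ^3$.

We have $\Br(\omega_t)=S_t$. By Lemmas \ref{Lcong}(a) and \ref{Ldisc}, the surfaces are pairwise non-congruent. As $\iota\notin T$, Lemma \ref{Ldisc} also gives $\iota S_t\neq S_t$, so they are simple by Lemma \ref{Lcong}(b).

The area of $F_t$ is $i\sum_k\int\omega_{t,k}\wedge\bar\omega_{t,k}$, which depends only on the periods. Finally, $\omega_t$ is a section of $K_{X_t}\otimes\lambda^*L$, so it has $90-2\cdot27=36$ zeros.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Mark the surfaces $X_t$ by a smooth trivialization of the family. This gives a holomorphic map from $\Delta$ to Teichm\"uller space, and the maps $F_t$ are homotopic. The differential of the energy function is a constant multiple of the Hopf differential \cite{SU}, which vanishes for $F_t$. So the image of $\Delta$ consists of critical points. If the image were a single point, then $\omega_t$ would be constant, being determined by its periods. This is impossible, because $\Br(\omega_t)$ moves.
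\end{proof}

\section{The multiparameter setting}\label{S5}

We now prove Theorem \ref{T2}. Choose $\Delta_1,\dots,\Delta_n$ by Lemma \ref{Ldisc}, and carry out the construction of \S\S\ref{S2}--\ref{S3} over each of them. For $t\in\prod_j\Delta_j$, put
\[
\widehat C_t=C_{t_1}\times_Q\dots\times_QC_{t_n},\qquad
\widehat X_t=\widehat C_t/H_0^n=X_{t_1}\times_Q\dots\times_QX_{t_n}.
\]
The sets $T\Delta_j$ are disjoint, so over any point of $Q$ at most one factor is ramified. Hence both fiber products form smooth families of curves.

The $H^n$-cover $\widehat C_t\to Q$ is connected. Indeed, in a standard system of loops around $S_t$, those around the points of $Tt_j$ map into the $j$-th factor of $H^n$. They generate that factor because $C_{t_j}$ is connected.

The cover $\widehat X_t\to Q$ has degree $27^n$, and its total ramification over each of the $12n$ points of $S_t$ is $12\cdot27^{n-1}$. Therefore
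\[
2g(\widehat X_t)-2=27^{n-1}(144n-54),
\]
which gives the genus stated in the theorem.

Choose an integer $N\geq1$ with $N\ZZ^3\subset\Lambda$, and define
\[
\widehat\omega_t=N\sum_{j=1}^n\mathrm{pr}_j^*\,\omega_{t_j}.
\]
At each point of $\widehat X_t$ all the summands take values in the same null line, so $\widehat\omega_t$ satisfies the first equation in \eqref{E1}. Its periods are sums of periods of the $N\omega_{t_j}$. They are therefore independent of $t$ and lie in $N\ZZ[\zeta]^3$.

To see that $\widehat\omega_t$ is nonzero and primitive, we claim that on $\widehat C_t$
\begin{equation}\label{Eind}
\sum_j\mathrm{pr}_j^*\,\eta_{t_j}^{u_j}=0\quad\Longrightarrow\quad u_1=\dots=u_n=0 .
\end{equation}
Let $k$ lie in the $j$-th factor of $H^n$. It fixes every summand except the $j$-th. Applying $k^*-1$ to the sum and using \eqref{Eequi} and \eqref{Einj}, we get $k^{-1}u_j=u_j$. Thus $u_j\in E^H=0$, which proves the claim.

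Taking $u_j=v_0$ in \eqref{Eind} shows that $\widehat\omega_t\neq0$. Taking $u_j=k_j^{-1}v_0-v_0$ shows that $(k_1,\dots,k_n)\in H^n$ fixes the pullback of $\widehat\omega_t$ only if it lies in $H_0^n$. As in \S\ref{S3.3}, it follows that $\widehat\omega_t$ is a primitive null form. Moreover $\Br(\widehat\omega_t)=S_t$.

After shrinking the discs, formula \eqref{EF} with $\widehat\omega_t$ in place of $\omega_t$ defines a family of closed branched minimal surfaces in $\RR^3/\Lambda$. By Lemmas \ref{Lcong} and \ref{Ldisc} they are simple and pairwise non-congruent. This proves Theorem \ref{T2}.\qed

\appendix
\section{Some matrix identities}\label{AA}

Here we prove Lemma \ref{LH}. Let $e_1,e_2,e_3$ be the standard basis of $E$, and put $\kappa=(\zeta-1)/3$. Then
\[
1+\kappa=\kappa\zeta^2,\qquad\kappa(1-\zeta)=\zeta,\qquad\kappa(1-\zeta^2)=-1 .
\]
A triflection whose root $u$ satisfies $\langle u,u\rangle=3$ is given by $x\mapsto x+\kappa\langle x,u\rangle u$. Hence
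\[
R_2=\kappa\begin{pmatrix}\zeta^2&1&1\\1&\zeta^2&1\\1&1&\zeta^2\end{pmatrix},\qquad
R_3=\kappa\begin{pmatrix}\zeta^2&\zeta^2&\zeta^2\\ \zeta&\zeta^2&1\\ \zeta&1&\zeta^2\end{pmatrix},
\]
and $R_4=\diag(1,1,\zeta)$. Multiplying, we find
\[
R_2R_3=-\begin{pmatrix}\zeta^2&0&0\\0&0&1\\0&1&0\end{pmatrix}.
\]

(a) The last formula gives $M_2M_3M_4=\zeta R_2R_3R_4=M_1$, and $M_1^2=1$.

(b) Let $H'$ be the subgroup generated by the conjugates of $M_4$. It contains every triflection whose root is a multiple of a vector in $He_3$. We have
\[
R_4R_2e_3=\kappa\,(1,1,1),\qquad R_4R_3e_3=\kappa\,(\zeta^2,1,1),\qquad M_1e_3=-\zeta^2e_2 .
\]
Since $M_2$ and $M_3$ are scalar multiples of $R_2$ and $R_3$, it follows that $H'$ contains $R_2$, $R_3$ and $\diag(1,\zeta,1)$. It also contains $R_4$ and $(R_2R_3)^2=\diag(\zeta,1,1)$. So $H'$ contains the group $A$ of all diagonal matrices of order dividing $3$, and in particular the scalar $\zeta^2$. Hence $H'$ contains $M_2,M_3,M_4$ and their product $M_1$.

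(c) The group $A$ preserves $\Omega$. So does the map $x\mapsto-(x_1,x_3,x_2)$, and therefore so does $M_1$. The map $R_2$ commutes with scalars and with cyclic permutations of the coordinates. It fixes $(0,1,-1)$, and
\begin{equation}\label{EA}
R_2(0,1,-\zeta)=(\zeta,-\zeta^2,0),\qquad R_2(0,1,-\zeta^2)=(-1,0,\zeta).
\end{equation}
Thus $R_2$ preserves $\Omega$. So does $R_3$, which is the conjugate of $R_2$ by $\diag(\zeta^2,1,1)$. Since $\Omega$ spans $E$, the group $H$ is finite.

The set $\Omega$ splits into three blocks according to which coordinate vanishes. The group $A$ is transitive on each block, and \eqref{EA} joins the first block to the other two. So $H$ is transitive on $\Omega$. An $A$-invariant subspace of $E$ is spanned by basis vectors, and all entries of $R_2$ are nonzero. So $E$ is irreducible.

(d) The matrix $M_4$ has order $3$, and it fixes exactly the nine vectors of $\Omega$ whose third coordinate is zero.\qed

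\end{document}
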